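\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\obs}{\medskip\noindent{\bf Remark. }}

\begin{document}

\title[Automorphisms of normal $CR$ structures on $S^3$]{Automorphisms
of normal $CR$ structures on $S^3$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 32V05, 53C25, 53D10.}

\begin{abstract}
We give a short proof of Belgun's theorem on the automorphism groups
and the $CR$ Reeb vector fields of normal $CR$ structures on the
3-sphere. It rests on an invariant scalar product on the infinitesimal
automorphisms, obtained by integration against the Cartan tensor. It
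uses neither the classification of Sasakian 3-manifolds nor the
compactness theorems of Webster and Schoen.
\end{abstract}
\maketitle

\section{Introduction}

The $CR$ structures that underlie Sasakian metrics are known as {\it
normal}. Among strictly pseudoconvex structures, they are those having
an infinitesimal automorphism everywhere transverse to the contact
planes, called a {\it $CR$ Reeb vector field}. Belgun
\cite[Theorem 1]{B} determined these fields on the 3-sphere. For every
normal structure but the standard one, the identity component of the
automorphism group is a circle or a 2-torus. In the second case there
is, up to scale, exactly one $CR$ Reeb vector field generating a free
circle action.

The proof in \cite{B} starts from the classification of Sasakian
3-manifolds \cite{fs}, which depends on the study of locally
conformally K\"ahler surfaces \cite{F}. It then examines the possible
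orbits of the automorphism group, and excludes an action of
$\mathfrak{sl}_2(\R)$ by a curvature computation.

A quicker way, and the shortest we can assemble from the literature,
starts from a theorem of Webster \cite{W}: on a compact non-flat
strictly pseudoconvex manifold, the identity component of the
automorphism group is compact. This theorem was strengthened by Lee
\cite{L} and Schoen \cite{S}, among others, and the stronger form is
the usual tool in the study of Sasaki cones \cite{BGS}; see \cite{KM}
for a survey and a geometric proof. Webster builds from the curvature a
canonical contact form, defined only where the curvature is non-zero.
For each one-parameter group he finds an invariant compact subset of
that open set, and deduces that the group has compact closure. He
concludes by a theorem of Montgomery and Zippin on non-compact Lie
groups.
\smallskip

The purpose of this note is to prove Belgun's theorem by a simpler
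argument. We keep Webster's form $\theta$, but we integrate it. The
expression
$$\int\theta(X)\,\theta(Y)\;\theta\wedge d\theta$$
is an invariant scalar product on the Lie algebra $\g$ of infinitesimal
automorphisms. Since $\dim\g\le3$, the bracket is zero or a multiple of
the cross product. In the second case a rotation would take a $CR$ Reeb
vector field to its opposite, which no $CR$ automorphism can do. So
$\g$ is Abelian, and it consists of Killing fields of a Sasakian
metric. The integral replaces both the study of one-parameter groups
and the theorem of Montgomery and Zippin. From $CR$ geometry we quote
only Cartan's classical theory, on which both approaches above also
rely.
\smallskip

What we contribute is this shortcut; the other ingredients are known,
and we include their short proofs. The bound $\dim\g\le3$ goes back to
Cartan \cite{C} and is used in \cite{B}. The form $\theta$, and the
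fact that $\theta(X)\not\equiv0$ for $X\ne0$, come from Webster's
proof, which is the closest to ours (see \cite[Section 2]{KM}).
Invariant forms defined by integration are familiar in K\"ahler
geometry \cite{FM} and in Lorentz geometry \cite{AS}, \cite{Z}. The
description of torus actions in section 4 is a special case of those of
Mostert \cite{M} and Lerman \cite{Le}.
\smallskip

Section 2 fixes the notation and states what we quote. Section 3
contains the statement of the theorem and the main argument, which
applies to every compact non-flat normal $CR$ 3-manifold. The proof is
completed in section 4 for non-flat structures, and in section 5 for
flat ones.

\section{Preliminaries: the Cartan tensor}

Let $M$ be a compact connected 3-manifold without boundary; all data
are $C^\infty$. A {\it $CR$ structure} on $M$ is a contact distribution
$Q$ with a complex structure $J:Q\to Q$. A contact form $\eta$ with
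kernel $Q$ is {\it positive} if $\frac12d\eta(\cdot,J\cdot)$ is
positive definite on $Q$. We extend this form to a Riemannian metric
$g_\eta$, for which the Reeb vector field of $\eta$ has length 1 and is
orthogonal to $Q$. Positive contact forms differ by positive factors,
and $CR$ automorphisms permute them. In particular $CR$ automorphisms
preserve the orientation given by $\eta\wedge d\eta$.

We write $G$ for the identity component of the $CR$ automorphism group,
and $\g$ for the Lie algebra of vector fields whose flows preserve
$(Q,J)$.

\begin{defi}
A {\em $CR$ Reeb vector field} is an element $T\in\g$ which is nowhere
tangent to $Q$; the structure is {\em normal} if there is one. The
field $T$ is {\em regular} if its orbits are all closed with the same
minimal period, {\em quasi-regular} if they are all closed but the
minimal periods are not all equal, and {\em irregular} otherwise.
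\end{defi}

After a change of sign, such a $T$ is {\it positive}: $\eta(T)>0$ for
all positive contact forms. If we normalize $\eta$ by $\eta(T)=1$, the
flow of $T$ preserves $\eta$, so $T$ is the Reeb vector field of
$\eta$ and $\ker d\eta=\R T$.

A $CR$ structure is {\it flat} if it is locally isomorphic to the
standard one on $S^3\subset\C^2$. We use the following classical facts
\cite{C}, \cite{CM}. For (C1) and (C3) see also \cite[Section 1]{KM};
for (C2) in this form see \cite{CL} or \cite[Section 2]{Ch}.

\begin{itemize}
\item[(C1)] The $CR$ automorphisms of $M$ form a Lie group with Lie
algebra $\g$. An automorphism which is the identity on a non-empty open
set is the identity.
\item[(C2)] To each positive contact form $\eta$ is associated,
naturally with respect to $CR$ isomorphisms, a smooth endomorphism
$\Phi_\eta$ of $Q$ anticommuting with $J$, the {\it Cartan tensor}. It
satisfies $\Phi_{f\eta}=f^{-2}\Phi_\eta$ for every positive function
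$f$, and it vanishes identically if and only if the structure is flat.
\item[(C3)] The automorphism group of the standard $S^3$ is $PSU(2,1)$,
and each $CR$ isomorphism between non-empty connected open subsets of
$S^3$ extends to a unique element of this group.
\end{itemize}

On $Q_x\simeq\C$ the Cartan tensor has the form $z\mapsto c\bar z$. Its
eigenvalues are therefore $\pm\lambda_\eta$, where $\lambda_\eta=|c|$.
The function $\lambda_\eta^2=-\det\Phi_\eta$ is smooth, and
\begin{equation}\label{weight}
\lambda_{f\eta}=f^{-2}\lambda_\eta .
\end{equation}
Hence the open set $U:=\{\lambda_\eta>0\}$, the two eigenlines of
$\Phi_\eta$ over $U$, and the positive contact form
$$\theta:=\lambda_\eta^{1/2}\,\eta\quad\mbox{on }U$$
do not depend on $\eta$. They are thus preserved by every $CR$
automorphism.

\section{Main statement. An invariant scalar product on the
infinitesimal automorphisms}

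\begin{thrm}[Belgun]\label{main}
Let $M$ be diffeomorphic to $S^3$ and carry a normal $CR$ structure.
\begin{enumerate}
\item Suppose that no $CR$ Reeb vector field is irregular. Then the
$CR$ Reeb vector field, regular or quasi-regular, is unique up to a
constant factor, and $G\simeq S^1$.
\item Suppose that some $CR$ Reeb vector field $T$ is irregular. Then
one of the following holds:
\begin{enumerate}
\item $M$ is isomorphic to the standard sphere, and its automorphism
group is $PSU(2,1)$;
\item there is a regular $CR$ Reeb vector field $T_0$, unique up to a
constant factor; the Lie algebra $\g$ is Abelian with basis $T,T_0$;
and $G$ is a 2-torus.
\end{enumerate}
\end{enumerate}
\end{thrm}

{\noindent\bf Convention. }In the rest of this section, $M$ is any
compact connected {\it non-flat} $CR$ 3-manifold. By (C2), we can fix a
point $p\in U$.

\begin{lem}\label{ev}
The map $\g\to T_pM$, $X\mapsto X_p$, is injective. In particular
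$\dim\g\le3$.
\end{lem}

\begin{proof}
Suppose $X_p=0$. The flow $\varphi_t$ of $X$ fixes $p$ and acts by
isometries of $g_\theta$ on the component $U_p$ of $U$ containing $p$.
Its differential at $p$ preserves three independent lines: the Reeb
direction of $\theta$ and the two eigenlines of the Cartan tensor. It
acts on each of them by $\pm1$, hence by $1$, by continuity in $t$. An
isometry of a connected Riemannian manifold is determined by its 1-jet
at a point, so $\varphi_t$ is the identity on $U_p$. By (C1), $X=0$.
\end{proof}

\begin{lem}\label{prod}
The formula
\begin{equation}\label{sp}
\langle X,Y\rangle:=\int_M\eta(X)\,\eta(Y)\,\lambda_\eta^2\;
\eta\wedge d\eta
\end{equation}
defines a positive definite scalar product on $\g$, invariant under all
$CR$ automorphisms.
\end{lem}

\begin{proof}
If $\eta$ is replaced by $f\eta$, then by (\ref{weight}) the integrand
is multiplied by $f\cdot f\cdot f^{-4}\cdot f^2=1$. Given an
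automorphism $\varphi$, we may therefore compute
$\langle\varphi^*X,\varphi^*Y\rangle$ with the form $\varphi^*\eta$.
The integrand is then the pull-back of the one in (\ref{sp}), which
proves the invariance.

If $\langle X,X\rangle=0$, then $X$ is tangent to $Q$ on $U$. For each
section $V$ of $Q$, the bracket $[X,V]$ is again a section of $Q$, so
$d\eta(X,V)=-\eta([X,V])=0$ on $U$. As $d\eta$ is non-degenerate on
$Q$, we get $X_p=0$, and $X=0$ by Lemma \ref{ev}.
\end{proof}

\begin{prop}\label{torus}
Let $T$ be a positive $CR$ Reeb vector field on a compact connected
non-flat $CR$ 3-manifold, and let $\eta$ be the contact form with
$\eta(T)=1$. Then $G$ is a torus of dimension 1 or 2, and it preserves
$\eta$.
\end{prop}

\begin{proof}
By Lemma \ref{prod}, each $\ad_X$ is skew-symmetric, so
$\langle[X,Y],Z\rangle$ is an alternating 3-form on $\g$. Suppose it is
not zero. Then $\dim\g=3$ by Lemma \ref{ev}, and the bracket is a
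non-zero multiple of the cross product. Take $X\ne0$ orthogonal to $T$.
Its flow acts on $\g$ by the rotations $\varphi_t^*=\exp(t\ad_X)$ about
the axis $\R X$, so $\varphi_t^*T=-T$ for some $t$. This is impossible,
since $\varphi_t^*T$ is positive. Hence $\g$ is Abelian.

It follows that $G$ preserves $T$, and therefore $\eta$. So $G$ is the
identity component of the group of $CR$ automorphisms preserving
$\eta$. That group is closed in the compact Lie group of isometries of
$(M,g_\eta)$. Thus $G$ is compact, connected and Abelian: it is a
torus.

For $X\in\g$, the equation $\mathcal{L}_X\eta=0$ reads
\begin{equation}\label{mom}
d(\eta(X))=-d\eta(X,\cdot).
\end{equation}
The function $\eta(X)$ is $G$-invariant, so $d\eta(X,Y)=0$ for all
$X,Y\in\g$. Since $d\eta_p\ne0$, the injection of Lemma \ref{ev} is not
onto, and $\dim\g\le2$.
\end{proof}

\obs Normality is needed: the cross product does occur, for the
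non-flat left-invariant $CR$ structures on $SU(2)$.

\section{Proof of Theorem 1: case of a non-flat structure}

Let $M\simeq S^3$ be normal and non-flat, and let $T$ and $\eta$ be as
in Proposition \ref{torus}. If $G$ is a circle, then $\g=\R T$ and all
orbits of $T$ are closed. There is then no irregular $CR$ Reeb vector
field, and the conclusion of (1) holds.

Suppose now that $G=\g/\Lambda$ is a 2-torus, where
$\Lambda:=\ker\exp$. We are going to list all the $CR$ Reeb vector
fields. As $T$ has no zeros, each orbit of $G$ has dimension 1 or 2.

\begin{lem}\label{orb}
The action of $G$ is free outside two orbits $C_1,C_2$, which are
circles. There is a basis $X_1,X_2$ of $\Lambda$ such that the
stabilizer of each point of $C_i$ is $K_i:=\exp(\R X_i)$.
\end{lem}

\begin{proof}
The stabilizer $G_x$ of a point $x$ consists of isometries of $g_\eta$,
so it acts faithfully on $T_xM$. It fixes the vector $T$ and rotates
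$Q_x$, so it embeds in $SO(Q_x)$. Since $G$ is Abelian, $G_x$ fixes
every vector tangent to the orbit at $x$. If the orbit has dimension 2,
its tangent plane contains a line of $Q_x$, and $G_x$ is trivial. If
the orbit is a circle, then $\dim G_x=1$, so $G_x=SO(Q_x)$.

By the slice theorem \cite[Chapter VI]{Br}, the orbit has an invariant
neighborhood $G\times(-\varepsilon,\varepsilon)$ in the first case, and
$G\times_{G_x}D$, with $D$ a disc in $Q_x$, in the second. Their
quotients by $G$ are $(-\varepsilon,\varepsilon)$ and
$[0,\varepsilon)$. So $M/G$ is a compact connected 1-manifold, whose
boundary points are the circle orbits. The simply connected manifold
$M$ is not a torus bundle over a circle. Hence $M/G$ is a closed
interval, and there are exactly two circle orbits $C_i\simeq G/K_i$,
$i=1,2$, where $K_i$ is a circle subgroup.

Let $X_i$ generate the intersection of $\Lambda$ with the Lie algebra
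of $K_i$. The open sets $M\smallsetminus C_2$ and $M\smallsetminus C_1$
retract by deformation onto $C_1$ and $C_2$. Their intersection is the
product of $G$ with an open interval, and its two inclusions correspond
to the projections $G\to G/K_i$. On fundamental groups these are the
maps $\Lambda\to\Lambda/\Z X_i$, so van Kampen's theorem gives
$$\pi_1(M)\simeq\Lambda/(\Z X_1+\Z X_2).$$
This group is trivial, so $X_1,X_2$ is a basis of $\Lambda\simeq\Z^2$.
\end{proof}

Write $T=aX_1+bX_2$. Since $X_i$ vanishes on $C_i$ and $T$ vanishes
nowhere, $a$ and $b$ are non-zero. We choose the signs of $X_1,X_2$ so
that $a,b>0$.

\begin{lem}\label{cone}
The field $\alpha X_1+\beta X_2$ is a positive $CR$ Reeb vector field
if and only if $\alpha,\beta>0$. It is then regular if and only if
$\alpha=\beta$, and irregular if and only if $\alpha/\beta$ is
irrational.
\end{lem}

\begin{proof}
Put $f_i:=\eta(X_i)$. Then $af_1+bf_2=1$, so $(f_1,f_2)$ equals
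$(0,1/b)$ on $C_1$ and $(1/a,0)$ on $C_2$. At a point where $f_i$
attains its minimum, (\ref{mom}) shows that $X_i$ is collinear with
$T$. As $X_i$ and $T$ span $\g$, the orbit of that point is a circle,
hence is $C_1$ or $C_2$. Therefore $f_1,f_2\ge0$ on $M$. They have no
common zero, so $\alpha f_1+\beta f_2>0$ whenever $\alpha,\beta>0$. The
values on $C_1$ and $C_2$ give the converse.

By Lemma \ref{orb}, the flow of $\alpha X_1+\beta X_2$ has minimal
period $1/\beta$ on $C_1$ and $1/\alpha$ on $C_2$. On every other orbit
of $G$ it is the linear flow with velocity $(\alpha,\beta)$ on
$\R^2/\Z^2$. The second claim follows.
\end{proof}

So irregular $CR$ Reeb vector fields exist, and the regular ones are
the non-zero multiples of $T_0:=X_1+X_2$. An irregular one is not a
multiple of $T_0$, so together with $T_0$ it forms a basis of $\g$.
This is the conclusion (2b).

\section{Proof of Theorem 1: case of a flat structure}

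Let $M\simeq S^3$ be flat; we apply the usual developing argument. By
(C3), two local $CR$ isomorphisms from $M$ to the standard sphere
differ, on each component of their common domain, by a unique element
of $PSU(2,1)$. As $M$ is simply connected, one of them can be continued
to a local $CR$ isomorphism $M\to S^3$ defined everywhere. This map is
a covering because $M$ is compact, and it is bijective because $S^3$ is
simply connected.

Thus $M$ is the standard sphere, and its automorphism group is
$PSU(2,1)$. It carries an irregular $CR$ Reeb vector field, for
instance the generator of the flow
$(x,y)\mapsto(e^{it}x,e^{i\sqrt2\,t}y)$. So we are in case (2a), and
Theorem \ref{main} is proved.\qed

\end{document}
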